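\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Ran}{{\rm Ran}_N}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Gp}{\mathring G}
\newcommand{\Gd}{\dot G}
\newcommand{\sx}[1]{\mathbf\Delta_{#1}}
\newcommand{\F}{\mathcal F}
\newcommand{\cten}{\mathbin{\widehat\otimes}}

\begin{document}

\title{Contours and Beilinson--Drinfeld Grassmannians of smooth manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Borisov and Kremnizer: a multiplicative $(k-1)$-gerbe with integrable connection on a Lie group transgresses to a factorizable line bundle on the Beilinson--Drinfeld Grassmannian of a $k$-manifold, and the sections of this bundle form a factorization algebra. The bundle is given by explicit gluing formulas, indexed by singular chains. Neither asymptotic manifolds nor Brown--Gersten descent are needed.
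\end{abstract}

\section*{Introduction}

The Beilinson--Drinfeld Grassmannian of a curve classifies $G$-bundles with a trivialization that is allowed to be singular at finitely many moving points. Over a disjoint union of two sets of points it splits into a product. A line bundle that splits in the same way is called {\it factorizable}, and such bundles are a basic source of factorization algebras (e.g.\@ \cite{BD04}, \cite{FBZ04} \S20).

Borisov and Kremnizer \cite{BK18} carried this picture over to a compact smooth manifold $N$ of any dimension $k\geq2$. Their theorem has two parts. A multiplicative $(k-1)$-gerbe with integrable connection on a Lie group $G$ produces a factorizable line bundle on $\Gr_G(N)$, and the global sections of this bundle give a factorization algebra on $N$. Their proof, the only one known to us, enlarges the category of manifolds by asymptotic $C^\infty$-schemes, develops dimension theory and Brown--Gersten descent for them, and computes infinitesimal thin groupoids. Sections are then obtained from a representability statement for convenient algebras.

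\smallskip

Here both parts are proved on ordinary manifolds (Theorems \ref{ThmBundle} and \ref{ThmSections}). We take only definitions from \cite{BK18}, and $N$ does not have to be compact.

\subsubsection*{Contours}

The line attached to a singular germ $g$ should be the integral of the gerbe over small spheres around the punctures. The difficulty is that punctures collide. In \cite{BK18} they are joined by curves, two systems of curves are joined by surfaces, and so on up to dimension $k$.

We keep the cycle of integration {\it fixed} while the punctures move. It is the boundary of a singular $k$-chain that covers each puncture once, and we call such a chain a {\it contour}. A contour stays a contour for all nearby values of the parameter, whatever collisions happen inside it. Two contours are compared by a chain that avoids the punctures, and this chain is unique up to a boundary because $H_{k+1}(\R^k,\R^k\setminus0)=0$. All compatibilities then come from one Stokes formula, and factorization is additivity of the integral.

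For the second part no representability is required. Sections of a line bundle on any pre-sheaf form a limit of nuclear spaces, and so the kernel theorem applies to them.

\subsubsection*{Transgression and orientations}

The method is closest to that of Freed and Quinn (\cite{FQ93} \S1 and Appendix B, continued in \cite{F94}), who integrate a singular cocycle over all representatives of a fundamental class and identify the results. We apply their idea to the local orientation class at a moving finite set. Transgression of gerbes is classical (e.g.\@ \cite{Br93}, \cite{GT01}), and so is the passage from multiplicative gerbes to central extensions of mapping groups (e.g.\@ \cite{Br00}, \cite{Wa10}). The functional analysis is that of Grothendieck and Schwartz.

To integrate over a sphere one has to orient it, a choice left implicit in \cite{BK18}. If $N$ is orientable, we fix an orientation. If it is not, each puncture carries a local orientation, and the proof is word for word the same. The Appendix shows that the transgressed bundle really depends on these orientations, so they cannot be omitted.\footnote{Bare existence of a factorizable line bundle needs no orientation, since the trivial bundle is one. Theorem \ref{ThmSections} holds for every factorizable line bundle, with or without orientations.}

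\bigskip

\underline{Plan of the paper:} Section \ref{SecContours} is about contours. In Section \ref{SecThin} we recall what an integrable connection is and integrate it over chains. Section \ref{SecMain} formulates the problem, builds the line bundle and takes its sections. The Appendix contains an example and is not used in the proofs.

\medskip

\underline{Notation:} Manifolds are Hausdorff and second countable. Pre-sheaves and sheaves are on the site of manifolds with open covers. We fix a $k$-manifold $N$, a Lie group $G$ and a sheaf of abelian groups $A$, e.g.\@ an abelian Lie group. We write $A$ additively and use $\otimes$ for the product of $A$-torsors. Line bundles come from $A=\mathbb C^\times$, $U(1)$ or $\R^\times$. Chains are finite smooth singular chains over $\Z$, and $|c|$ is the support of $c$. These chains compute singular homology (e.g.\@ \cite{L13} Thm.\@ 18.7).

\tableofcontents

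%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Punctures and contours}\label{SecContours}

A {\it configuration} over a manifold $S$ is a finite non-empty set $\Phi$ of smooth maps $S\to N$. Configurations form a pre-sheaf $\Ran$. We write $\Gamma_\Phi\subset S\times N$ for the union of the graphs and $\Phi(s)\subset N$ for the set of values at $s$. Two configurations over $S$ are {\it disjoint}, if their graphs are.

Every configuration comes with orientations
\[\omega(s,y)\in H_k(N,N\setminus y),\qquad (s,y)\in\Gamma_\Phi,\]
depending continuously on $(s,y)$. For an oriented $N$ these are the given ones. For a non-orientable $N$ they are part of the data.

Let $W\subseteq S\times N$ be an open neighbourhood of $\Gamma_\Phi$. We denote its fiber over $s$ by $W_s$ and put $W_s^\circ:=W_s\setminus\Phi(s)$. By excision
\begin{equation}\label{Excision}
H_p(W_s,W_s^\circ)=\bigoplus_{y\in\Phi(s)}H_p(N,N\setminus y),\quad\text{and this is $0$ for $p\neq k$}.
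\end{equation}

\begin{definition}
A {\it contour at $s$} is a $k$-chain $b$ in $W_s$, with $\partial b$ in $W_s^\circ$, whose class in (\ref{Excision}) is $\sum_{y\in\Phi(s)}\omega(s,y)$. For a $k$-chain $b$ in $N$ we denote by $S_b\subseteq S$ the set of points at which $b$ is a contour.
\end{definition}

For example, we can choose disjoint closed coordinate balls $D_y\subset W_s$ centered at the points $y\in\Phi(s)$, orient them by $\omega$, triangulate them and take the sum.

\begin{lemma}\label{Contours}
\begin{enumerate}[label=(\alph*)]
\item The sets $S_b$ form an open cover of $S$.
\item For $s\in S_b\cap S_{b'}$ there are a $k$-chain $c$ in $W_s^\circ$ and a $(k+1)$-chain $e$ in $W_s$ with
\begin{equation}\label{Compare}b'-b=c+\partial e.\end{equation}
The same $c$ and $e$ serve for all points near $s$.
\item Any two choices of $c$ differ by the boundary of a chain in $W_s^\circ$.
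\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have just seen that there is a contour at every point. Supports of chains are compact, while $W$ and $W\setminus\Gamma_\Phi$ are open. Hence, for a fixed chain, lying in $W_s$ or in $W_s^\circ$ is an open condition on $s$. The class $[b]_y\in H_k(N,N\setminus y)$ depends continuously on $y\notin|\partial b|$, since $b$ has a class in $H_k(N,N\setminus D)$ for every ball $D$ that misses $|\partial b|$. Thus for each of the finitely many $\phi\in\Phi$ the condition $[b]_{\phi(s)}=\omega(s,\phi(s))$ is an equality of two continuous sections of a covering space, and it is open too.

(b) Equation (\ref{Compare}) says that $b$ and $b'$ have the same relative class. The conditions on the supports are open, as above.

(c) If $c+\partial e=c'+\partial e'$, then $e-e'$ is a relative $(k+1)$-cycle. By (\ref{Excision}) it equals $\partial u+v$ with $v$ in $W_s^\circ$. Therefore $c'-c=\partial v$.
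\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Thin simplices and connections}\label{SecThin}

An integrable connection can be evaluated on simplices that are collared and at most $k$-dimensional. A simplex that comes from $N$ has the second property automatically. We begin by arranging the first one.

\subsection{Collars}

We recall the definitions of \cite{BK18} \S2.1. Let $\sx p$ be the germ of the affine space $\{\sum t_i=1\}\subset\R^{p+1}$ at the standard simplex $\Delta_p$. Its faces are denoted by $\sx J$, where $\emptyset\neq J\subseteq\{0,\dots,p\}$.

A family $f\colon S\times\sx p\to X$ is {\it collared}, if for all $J'\subset J$ there are diffeomorphisms $\kappa_{J,J'}$ over $S$, from the germ of $S\times\sx J$ at $S\times\sx{J'}$ to the germ of $S\times\sx{J'}\times\R^{J\setminus J'}$ at the zero section, with the following properties. They are the identity on $S\times\sx{J'}$, they make $f$ independent of the last factor, and $\kappa_{J,J''}=(\kappa_{J',J''}\times{\rm Id})\circ\kappa_{J,J'}$.

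A collared family is {\it $k$-thin}, if locally it factors over $S$ through $S\times Y$ with $\dim Y\leq k$. We will meet only families that factor globally, with $Y$ open in $N$. The $k$-thin families form a simplicial pre-sheaf $\Theta^k_X$.

The next lemma does for simplices what sitting instants do for paths (e.g.\@ \cite{CP94}).

\begin{lemma}\label{Collars}
There are collared maps $r_p\colon\sx p\to\Delta_p$, $p\geq0$, commuting with the inclusions of faces.
\end{lemma}

\begin{proof}
Choose a smooth $\beta\colon\R\to[0,1]$ that is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $t\in\R^{p+1}$ with $m:=\max_j t_j>0$ put
\[w_i(t):=t_i\prod_j\beta(t_j/t_i)\ \text{ if }t_i>0,\qquad w_i(t):=0\ \text{ otherwise}.\]
The function $w_i$ vanishes for $t_i\leq m/2$, so it is smooth. It is homogeneous of degree $1$, and it does not change when a coordinate $t_j\leq m/2$ is replaced by $0$. The sum $\rho:=\sum w_i$ is at least $m$. Define $r_p:=(w_0,\dots,w_p)/\rho$. These maps commute with faces, because $\beta(0)=1$.

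Let $\pi_{J'}$ replace the coordinates outside $J'$ by $0$ and rescale the remaining ones to have sum $1$. Put
\[\kappa_{J,J'}(t):=\bigl(\pi_{J'}(t),\,(t_j/\rho(t))_{j\in J\setminus J'}\bigr).\]
This map is the identity on $\sx{J'}$ and has invertible differential there, so it is a diffeomorphism of germs. Near $\sx{J'}$ the map $r_p$ and the functions $t_j/\rho$, $j\in J'$, are invariant under $\pi_{J'}$. Together with $\pi_{J''}\pi_{J'}=\pi_{J''}$ this gives the other two properties.
\end{proof}

\subsection{Integrating a connection over a chain}

Applying $\Theta^k$ to the nerve $\{G^n\}_{n\geq0}$ we get a bisimplicial pre-sheaf, whose diagonal is $\Theta^k_{\B G}$.

\begin{definition}[\cite{BK18} \S2.2.3, \S3.1]
A {\it multiplicative $(k-1)$-gerbe with integrable connection} on $G$ is given by a morphism $\alpha\colon\Theta^k_{\B G}\to\B^{k+1}A$ into the classifying stack.
\end{definition}

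The gerbe is the restriction of $\alpha$ to constant simplices, and the connection is its restriction to infinitesimal ones. In \cite{BK18} $\alpha$ is given on a larger site. We need it only for families parameterized by manifolds.

Let $A\to(I^\bullet,d)$ be an injective resolution, with $I^q=0$ for $q<0$. For a simplicial pre-sheaf $X$, morphisms $X\to\B^mA$ in the local homotopy category are the same as homotopy classes of chain maps $\Z X\to I^\bullet[m]$ (e.g.\@ \cite{J15} Ch.\@ 8). By the Eilenberg--Zilber theorem (e.g.\@ \cite{We94} \S8.5) the chain complex of a diagonal is naturally equivalent to the total complex. Hence $\alpha$ is represented by a cocycle, which we fix. It assigns to every $k$-thin $f\colon S\times\sx p\to G^n$, naturally in $S$, an element
\[\alpha(f)\in I^{k+1-n-p}(S),\qquad d\alpha(f)=\alpha(\partial f)+(-1)^{k-p}\alpha(\delta f).\]
Here $\partial$ and $\delta$ are the alternating sums of the faces of the simplex and of the nerve, so that $\delta(g)=0$ and $\delta(g,h)=(h)-(gh)+(g)$.

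\smallskip

Now let $\mathbf g$ be a smooth map from an open $O\subseteq S\times N$ to $G^n$, and let $c=\sum m_\sigma\sigma$ be a $p$-chain in $N$. If $\{s\}\times|c|\subset O$, there are open $V\ni s$ and $U\supseteq|c|$ with $V\times U\subseteq O$. The families
\[\mathbf g_\sigma\colon V\times\sx p\longrightarrow G^n,\qquad(v,t)\longmapsto\mathbf g(v,\sigma(r_p(t)))\]
are collared by Lemma \ref{Collars}. They are $k$-thin, since they factor through $V\times U$. We define
\[\int_c\mathbf g:=\sum m_\sigma\,\alpha(\mathbf g_\sigma).\]
By naturality these elements glue to a section of $I^{k+1-n-p}$ over the open set of all such $s$. The integral is additive in $c$, commutes with pullback in $S$, and depends only on the values of $\mathbf g$ over $|c|$. As the $r_p$ commute with faces, we have the Stokes formula
\[d\int_c\mathbf g=\int_{\partial c}\mathbf g+(-1)^{k-p}\int_c\delta\mathbf g.\]
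We write it out for $G$-valued maps $g,h,l$, a $(k-1)$-cycle $z$, a $k$-chain $c$ and a $(k+1)$-chain $e$, using $I^{-1}=0$:
\begin{gather}
d\int_zg=0,\qquad d\int_cg=\int_{\partial c}g,\qquad\int_{\partial e}g=0,\label{One}\\
\int_zgh=\int_zg+\int_zh+d\int_z(g,h),\label{TwoA}\\
\int_cgh=\int_cg+\int_ch+\int_{\partial c}(g,h),\label{TwoB}\\
\int_z(g,h)+\int_z(gh,l)=\int_z(h,l)+\int_z(g,hl).\label{Three}
\end{gather}

\begin{definition}
The {\it transgression} of $g^*\alpha$ over $z$ is the sheaf $T_z(g)$ of local solutions $a\in I^0$ of the equation $da=\int_zg$.
\end{definition}

Since $I^\bullet$ resolves $A$ and $\int_zg\in I^1$ is closed, $T_z(g)$ is an $A$-torsor. Addition in $I^0$ gives $T_z(g)\otimes T_{z'}(g)\cong T_{z+z'}(g)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Line bundles on the Grassmannian and their sections}\label{SecMain}

\subsection{What has to be constructed}

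For a configuration $\Phi$ we have the groups of germs and of punctured germs
\[\Gd(\Phi):=\mathop{\rm colim}_W\,C^\infty(W,G),\qquad\Gp(\Phi):=\mathop{\rm colim}_W\,C^\infty(W\setminus\Gamma_\Phi,G),\]
where $W$ runs over the open neighbourhoods of $\Gamma_\Phi$.\footnote{In \cite{BK18} these groups are written as morphisms from the $C^\infty$-schemes $\lim W$ and $\lim(W\setminus\Gamma_\Phi)$ to $G$. This is the same thing, because $C^\infty(G)$ is a finitely presented $C^\infty$-ring (\cite{MR91} \S I.2).} The first is a subgroup of the second, since $\Gamma_\Phi$ is nowhere dense.

\begin{definition}[\cite{BK18} \S3.1]
The {\it Beilinson--Drinfeld Grassmannian} $\Gr=\Gr_G(N)$ is the pre-sheaf
\[S\longmapsto\bigsqcup_{\Phi\in\Ran(S)}\Gp(\Phi)/\Gd(\Phi).\]
\end{definition}

Graphs of disjoint configurations $\Phi$, $\Psi$ have disjoint neighbourhoods. Hence there is an isomorphism $\Gp(\Phi)\times\Gp(\Psi)\cong\Gp(\Phi\cup\Psi)$, written $(g,g')\mapsto g\sqcup g'$. The same holds for $\Gd$ and for the quotients.

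A torsor $L$ on a pre-sheaf $X$ consists of torsors $L_\xi$ on $S$, for all $\xi\in X(S)$, and isomorphisms $f^*L_\xi\cong L_{f^*\xi}$ compatible with composition. Torsors and their sections glue, so it makes no difference whether $X$ is sheafified.

\begin{definition}
A torsor $L$ on $\Gr$ is {\it factorizable}, if it is equipped with isomorphisms $L_\xi\otimes L_{\xi'}\cong L_{\xi\sqcup\xi'}$, for $\xi$, $\xi'$ over disjoint configurations, that are associative, commutative and compatible with pullback.
\end{definition}

\subsection{The construction}

As in \cite{BK18}, the bundle comes from a central extension of $\Gp$ by $A$ that splits over $\Gd$. We describe the extension by its fibers.

\begin{proposition}\label{Extension}
For every configuration $\Phi$ over $S$ and every $g\in\Gp(\Phi)$ there is an $A$-torsor $E_g$ on $S$, with $E_g|_{S_b}\cong T_{\partial b}(g)$. These torsors carry the following structure, all of it compatible with pullback:
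\begin{enumerate}[label=(\alph*)]
\item associative products $E_g\otimes E_h\cong E_{gh}$;
\item sections $\epsilon(h)$ of $E_h$ for $h\in\Gd(\Phi)$, with $\epsilon(h)\epsilon(h')=\epsilon(hh')$;
\item for disjoint configurations, associative and commutative isomorphisms $E_g\otimes E_{g'}\cong E_{g\sqcup g'}$ that respect (a) and (b).
\end{enumerate}
\end{proposition}

\begin{proof}
Represent $g$ on some $W\setminus\Gamma_\Phi$. We glue the torsors $T_{\partial b}(g)$ along the open cover $\{S_b\}$. Near a point of $S_b\cap S_{b'}$ choose $c$, $e$ as in (\ref{Compare}) and define
\begin{equation}\label{Gluing}
T_{\partial b}(g)\longrightarrow T_{\partial b'}(g),\qquad a\longmapsto a+\int_cg.
\end{equation}
The target is correct by (\ref{One}), since $\partial b'=\partial b+\partial c$. By Lemma \ref{Contours}(c) and the last equality in (\ref{One}) the map does not depend on $c$, so it is defined on all of $S_b\cap S_{b'}$. If $c$ compares $b$ with $b'$, and $c'$ compares $b'$ with $b''$, then $c+c'$ compares $b$ with $b''$. This is the cocycle condition, and we obtain $E_g$.

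Shrinking $W$ refines the cover and restricts the gluing maps, so $E_g$ depends only on the germ of $g$. For $f\colon S'\to S$ we use the pre-image of $W$, and then $S'_b=f^{-1}(S_b)$. As integrals commute with pullback, so do (\ref{Gluing}) and all the formulas below.

\smallskip

(a) Represent $g$ and $h$ using the same $W$. Over $S_b$ put
\[a\cdot a':=a+a'+\int_{\partial b}(g,h).\]
This lies in $T_{\partial b}(gh)$ by (\ref{TwoA}) and is associative by (\ref{Three}). It commutes with (\ref{Gluing}), since (\ref{TwoB}) gives
\[\int_cg+\int_ch+\int_{\partial b'}(g,h)=\int_{\partial b}(g,h)+\int_cgh.\]

(b) If $h$ is defined on all of $W$, it can be integrated over the contour itself. Over $S_b$ put
\[\epsilon(h):=\int_bh.\]
By (\ref{One}) this is a section of $T_{\partial b}(h)$, and these sections glue, because $\int_{b'}h-\int_bh-\int_ch=\int_{\partial e}h=0$. Multiplicativity is (\ref{TwoB}) for the chain $b$.

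(c) Represent $g$ and $g'$ using disjoint $W$ and $W'$. If $b$ and $b'$ are contours at $s$ in $W$ and $W'$ respectively, then $b+b'$ is a contour at $s$ in $W\cup W'$. Take
\[T_{\partial b}(g)\otimes T_{\partial b'}(g')\longrightarrow T_{\partial(b+b')}(g\sqcup g'),\qquad(a,a')\longmapsto a+a'.\]
The formulas for the gluing, the product and $\epsilon$ are additive in the chains, so this map commutes with all three. It is associative and commutative, because addition in $I^0$ is.
\end{proof}

\begin{theorem}\label{ThmBundle}
Let $N$ be a manifold of dimension $k\geq2$, and let $\alpha$ be a multiplicative $(k-1)$-gerbe with integrable connection on a Lie group $G$. There is a factorizable $A$-torsor $L$ on $\Gr_G(N)$ that is the transgression of $\alpha$: for $g\in\Gp(\Phi)$, $s\in S$ and small balls $D_y$ around the points $y\in\Phi(s)$ we have, near $s$,
\[L_{[g]}\cong\bigotimes_{y\in\Phi(s)}T_{\partial D_y}(g).\]
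\end{theorem}

\begin{proof}
Two representatives of a coset are $g$ and $gh$ for a unique $h\in\Gd(\Phi)$. We identify $E_g$ with $E_{gh}$ by $a\mapsto a\cdot\epsilon(h)$. By parts (a) and (b) of Prop.\@ \ref{Extension} these identifications are transitive and compatible with pullback, so they define $L$. By part (c) they commute with the factorization isomorphisms, which therefore descend to $L$. The last formula is the chart of $E_g$ given by the contour $\sum D_y$.
\end{proof}

\subsection{Passing to global sections}

For a line bundle $L$ on a pre-sheaf $X$ the space of global sections is
\[H^0(X,L):=\lim_{\xi\colon T\to X}H^0(T,L_\xi).\]
The limit is taken in locally convex spaces, each term having the $C^\infty$-topology. Smooth sections and their topology are local, so it is enough to let $T$ run over the spaces $\R^m$, where every line bundle is trivial. We write $\cten$ for the completed projective tensor product, and we use three classical facts.

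\begin{enumerate}[label=(\roman*)]
\item The space $C^\infty(\R^m)$ is complete and nuclear, and both properties pass to arbitrary products and closed subspaces (\cite{T67} Ch.\@ 50, 51). Hence $H^0(X,L)$ is complete and nuclear.
\item $C^\infty(\R^m)\cten C^\infty(\R^n)\cong C^\infty(\R^{m+n})$ (\cite{T67} Thm.\@ 51.6).
\item If $P$ is complete and nuclear and $Q$ is complete, then $P\cten Q$ is the space of continuous linear maps from the Mackey dual of $P$ to $Q$, with the topology of uniform convergence on equicontinuous sets (\cite{S71} \S IV.9.4). Hence $P\cten-$ preserves products and kernels, and so all limits, of complete spaces.
\end{enumerate}

\begin{lemma}\label{Kunneth}
For line bundles $L$, $L'$ on pre-sheaves $X$, $X'$ the product of sections gives an isomorphism $H^0(X,L)\cten H^0(X',L')\cong H^0(X\times X',L\boxtimes L')$.
\end{lemma}

\begin{proof}
Using (i) and (iii) in each variable, and then (ii), we identify the left hand side with
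\[\lim_{\xi,\,\xi'}\,H^0(T,L_\xi)\cten H^0(T',L'_{\xi'})\cong\lim_{\xi,\,\xi'}\,H^0(T\times T',L_\xi\boxtimes L'_{\xi'}).\]
This is the right hand side, since on the spaces $\R^m$ the pre-sheaf $X\times X'$ is the colimit of the $T\times T'$.
\end{proof}

In \cite{BK18} a factorization algebra is a sheaf of modules on $\Ran$ having the factorization property, and it is constructed by giving a $C^\infty(S)$-module for each configuration over $S$. The axioms are not written out there, so we state them.

\begin{definition}\label{DefAlgebra}
A {\it factorization algebra} on $N$ is a sheaf $\F$ on the site of manifolds over $\Ran$, whose value at $\Phi\in\Ran(S)$ is a complete locally convex $C^\infty(S)$-module, together with natural, continuous, $C^\infty(S)$-bilinear products
\[\F(\Phi)\times\F(\Psi)\longrightarrow\F(\Phi\cup\Psi)\]
for disjoint $\Phi$, $\Psi$. The products have to be associative and commutative, and to identify the exterior tensor square of $\F$ with $\cup^*\F$ on the disjoint locus in $\Ran\times\Ran$. This means that, whenever $\Phi\in\Ran(S)$ and $\Psi\in\Ran(S')$ become disjoint over $S\times S'$, with union $\Phi\sqcup\Psi$, they induce an isomorphism
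\begin{equation}\label{Factorization}\F(\Phi)\cten\F(\Psi)\overset\cong\longrightarrow\F(\Phi\sqcup\Psi).\end{equation}
\end{definition}

For $\Phi\in\Ran(S)$ we denote by $\Gr_\Phi:=S\times_{\Ran}\Gr$ the fiber of the Grassmannian over $\Phi$.

\begin{theorem}\label{ThmSections}
Let $L$ be any factorizable line bundle on $\Gr_G(N)$, for example one given by Thm.\@ \ref{ThmBundle}. Then $\F(\Phi):=H^0(\Gr_\Phi,L)$ is a factorization algebra on $N$.
\end{theorem}

\begin{proof}
Functions on $S$ act through $\Gr_\Phi\to S$, and $f\colon S'\to S$ acts through $\Gr_{f^*\Phi}=S'\times_S\Gr_\Phi\to\Gr_\Phi$. An open cover of $S$ induces an open cover of every $T\to\Gr_\Phi$, so $\F$ is a sheaf.

For disjoint $\Phi$, $\Psi$ over $S$ we have $\Gr_{\Phi\cup\Psi}=\Gr_\Phi\times_S\Gr_\Psi$. We define the product by
\[(\sigma\sigma')_{\xi\sqcup\xi'}:=\sigma_\xi\otimes\sigma'_{\xi'}\in H^0(T,L_\xi\otimes L_{\xi'})\cong H^0(T,L_{\xi\sqcup\xi'}).\]
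It is continuous and bilinear, as it is so on each $T$. It inherits naturality, associativity and commutativity from $L$.

In the situation of (\ref{Factorization}) we have $\Gr_{\Phi\sqcup\Psi}=\Gr_\Phi\times\Gr_\Psi$, and the restriction of $L$ to this product is $L\boxtimes L$. So (\ref{Factorization}) is an isomorphism by Lemma \ref{Kunneth}.
\end{proof}

\begin{remark}
For the bundle of Thm.\@ \ref{ThmBundle}, $\F(\Phi)$ consists of the $\Gd$-invariant sections of the line bundle associated to $E$, which is how global sections are described in \cite{BK18} \S3.3. With its bounded subsets it is a complete bornological module, the kind of module used there. Inverse images, such as restrictions to diagonals, are those of sheaves on the site. We make no claim, and neither does \cite{BK18}, that they can also be computed by extension of scalars.
\end{remark}

\begin{remark}
The same argument gives a version in terms of open sets. For an open $U\subseteq N$ let $\F[U]$ be the space of sections of $L$ over all configurations in $U$, where we add the empty configuration with the trivial line. On connected manifolds the Grassmannian of $U\sqcup U'$ is then a product, and Lemma \ref{Kunneth} gives $\F[U\sqcup U']\cong\F[U]\cten\F[U']$. If every finite subset of $U$ lies in a member of an open cover, then so does every configuration, locally on its base. Hence $\F[-]$ satisfies descent for such covers. Thus it is a strict multiplicative factorization algebra in the sense of \cite{CG17}, with values in the opposite of the category of complete nuclear spaces.
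\end{remark}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dependence on orientations}

Reversing the orientations replaces $b$ by $-b$, and hence $L$ by $L^{-1}$. Here is an example where these two bundles are not isomorphic. In particular $L$ is not trivial.

Let $k=3$, $G=SU(2)$, $A=\mathbb C^\times$, and choose $\lambda\in\mathbb C^\times$ with $\lambda^2\neq1$. Families of simplices are continuous, so the second Chern class gives maps
\[\Theta^3_{\B G}(S)\longrightarrow{\rm Map}(S,BG)\longrightarrow{\rm Map}(S,K(\Z,4)),\]
i.e.\@ a morphism $\Theta^3_{\B G}\to\B^4\Z$. Let $\alpha$ be its image under $\Z\to A$, $m\mapsto\lambda^m$.

\begin{proposition}
For this $\alpha$ the bundles $L$ and $L^{-1}$ are not isomorphic on the fiber of $\Gr$ over a single point of $N$.
\end{proposition}

\begin{proof}
We work at the origin of a chart $\R^3$. Let $f\colon\R^3\to SU(2)$ be a smooth map of degree $1$, equal to $1$ outside the unit ball. Over $S=(-\frac12,\frac12)$ put $g(t,y):=f(y/t)$ for $t>0$ and $g(t,y):=1$ for $t\leq0$. This map is smooth away from $(0,0)$.

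Let the contour $b$ be the unit ball. Since $g=1$ on $\partial b$, the torsor $E_g=T_{\partial b}(1)$ has the global section $u:=\int_b1$. For $t\neq0$ the germ $g$ has no singularity, so $[g]=[1]$, and the identification $E_1\cong E_g$ takes $\epsilon(1)$ to $\epsilon(g)=\int_bg$. For $t<0$ this is $u$. For $t>0$ it is $\lambda^{\pm1}u$, because $\int_bg-\int_b1$ is the value of $\alpha$ on the cycle $S^4=\Sigma G\to BG$, where $c_2=\pm1$.

Consider a section of $L^2$ with the value $x\,\epsilon(1)^2$ at $[1]$. Its pullback along $[g]$ equals $xu^2$ for $t<0$ and $\lambda^{\pm2}xu^2$ for $t>0$. Continuity at $t=0$ forces $x=0$, so $L^2$ is not trivial.
\end{proof}

Suppose now that a line bundle on the Grassmannian of unoriented configurations in a $3$-manifold is isomorphic, over each chart of an atlas, to the transgression of this $\alpha$ for some orientation of the chart. By the proposition these orientations agree on the overlaps, and the manifold is orientable.

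\end{document}
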